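\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Fl}{\operatorname{Fl}_{n+1}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tM}{\widetilde{M}}

\title{The Rational Homotopy Type of the Space of Genus 0 Maps to the Flag Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rational homotopy type of the space $\Omega^2_\beta(\Fl)$ of based maps from $\PP^1$ to the complete flag variety, for every strictly monotonic class $\beta=(d_1,\dots,d_n)$. Its universal cover is rationally the product of $SU(n)$ with an explicit wedge of $\gcd(d_1,\dots,d_n)-1$ spheres. This answers a question of Bryan, Elek, Manners, Salafatinos and Vakil.

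The spheres come from a duality that holds for every simple group $G$ and every class $\beta$: the cohomology of $\Omega^2_\beta(G/B)$ twisted by a root of unity is the untwisted cohomology of a smaller space of maps, to the flag variety of either $G$ or its Langlands dual. For $G=SL_2$ this is the theorem of Segal and Selby on monopoles.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex and carry the analytic topology. Let $\Fl$ be the variety of flags of quotients $\CC^{n+1}\onto E_n\onto\dotsb\onto E_1$ with $\dim E_k=k$. For $\beta=(d_1,\dots,d_n)$, we write $\Omega^2_\beta(\Fl)$ for the variety of maps $\PP^1\to\Fl$ that send $\infty$ to the standard flag and along which $E_k$ has degree $d_k$. Put
\[
D=2(d_1+\dots+d_n)=\dim\Omega^2_\beta(\Fl),\qquad g=\gcd(d_1,\dots,d_n).
\]
Following \cite{BEMSV}, $\beta$ is called \emph{strictly monotonic} if $0<d_n<\dots<d_1$. Our main result is the following.

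\begin{theorem}\label{thm:main}
Let $\beta$ be strictly monotonic. Then $\Omega^2_\beta(\Fl)$ has fundamental group $\ZZ$, and its universal cover has the rational homotopy type of
\[
SU(n)\times\bigvee_{a=1}^{g-1}S^{\,D-D\gcd(a,g)/g}.
\]
\end{theorem}

Thus the rational homotopy groups are those of $U(n)$ exactly when the degrees are coprime. For $g=2$ there is one extra factor $S^{D/2}$. For $g\geq3$ the rational homotopy groups grow exponentially.

To put this in context, recall that the algebraic maps approximate the continuous ones as all the degrees tend to infinity \cite{Segal,BHMM}, and that each component of the topological double loop space of $\Fl$ is rationally $U(n)$. Bryan, Elek, Manners, Salafatinos and Vakil \cite{BEMSV} proved that in strictly monotonic degrees $\Omega^2_\beta(\Fl)$ has the motivic class of $\operatorname{GL}_n\times\AA^{D-n^2}$. They observed that its rational homotopy type can nevertheless differ from that of $U(n)$, and asked how the two compare. Theorem~\ref{thm:main} is the answer. The difference is invisible to the motivic class and to rational cohomology, because it lives in cohomology with twisted coefficients.

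We can describe this twisted cohomology for all groups and all degrees. Let $G$ be a simple, simply connected group with maximal torus $T$, Borel subgroup $B$ and coroot lattice $\Lambda=H_2(G/B,\ZZ)$. For $\beta=\sum b_i\alpha_i^\vee$ with all $b_i\geq0$, put $|\beta|=\sum b_i$. The space $\Omega^2_\beta(G/B)$ of based maps is smooth and irreducible of dimension $2|\beta|$; it is also the moduli space of framed monopoles of charge $\beta$ \cite{FKMM}. It carries a natural invertible function $R_\beta$, recalled in Section~\ref{sec:Gr}, which for $SL_2$ is the resultant. For a root of unity $q$, let $\calL_q$ be the pullback under $R_\beta$ of the rank one complex local system on $\CC^*$ with monodromy $q$.

Let $\ell$ be the order of $q$, and let $Q$ be the invariant quadratic form on $\Lambda$ with value $1$ on short coroots. For a root $\alpha$, set
\[
\ell_\alpha=\ell/\gcd(\ell,Q(\alpha^\vee)).
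\]
Let $G'$ be the simply connected group with coroots $\ell_\alpha\alpha^\vee$ and roots $\alpha/\ell_\alpha$. It has the Langlands dual type when $G$ is not simply laced and $\ell$ is divisible by the lacing number $2$ or $3$. Otherwise it is isomorphic to $G$. Its coroot lattice $\Lambda'\subseteq\Lambda$ consists of the classes with $\ell_{\alpha_i}\mid b_i$ for all $i$, and for these we put $|\beta|'=\sum b_i/\ell_{\alpha_i}$.

\begin{theorem}\label{thm:dual}
If $\beta\notin\Lambda'$, then $H^*(\Omega^2_\beta(G/B),\calL_q)=0$. If $\beta\in\Lambda'$, then
\[
H^i\bigl(\Omega^2_\beta(G/B),\calL_q\bigr)\cong H^{i-2r}\bigl(\Omega^2_\beta(G'/B'),\CC\bigr),\qquad r=|\beta|-|\beta|'.
\]
The same holds in torus-equivariant cohomology, as modules over $H^*_T(\mathrm{pt},\CC)$.
\end{theorem}

Here isogenous tori are not distinguished, and we pass to a finite cover of the torus whenever this is needed to make $\calL_q$ equivariant. For simply laced $G$ the right side is the cohomology of $\Omega^2_{\beta/\ell}(G/B)$. This has the following consequences, with no monotonicity hypothesis.

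\begin{corollary}\label{cor:all}
Let $G$ be simply laced, let all $b_i$ be positive, and put $g=\gcd(b_i)$. Then $M=\Omega^2_\beta(G/B)$ has fundamental group $\ZZ$. Let $\tM$ be its universal cover.
\begin{enumerate}[label=(\roman*)]
\item If $g=1$, then $M$ is homotopy equivalent to $S^1\times\tM$.
\item If $g>1$ has least prime factor $p$, then the lowest degree in which $\pi_1(M)$ acts nontrivially on $H^*(\tM,\QQ)$ is $2|\beta|(1-1/p)$.
\item If $g\geq3$, then $\tM$ is rationally hyperbolic.
\item For $G=SL_{n+1}$, we have $\tM\simeq_\QQ SU(n)$ if and only if $g=1$ and $H^*(M,\QQ)\cong H^*(U(n),\QQ)$ as rings.
\end{enumerate}
\end{corollary}

The proof runs as follows. In Section~\ref{sec:main} we compute the untwisted equivariant cohomology in strictly monotonic degrees. Theorem~\ref{thm:dual} then shows that each nonzero twisted cohomology module is free of rank one over the untwisted ring. The generators lie in such high degree that their products vanish already on cochains, which determines the homotopy type. In Section~\ref{sec:twisted} we prove Theorem~\ref{thm:dual}. We replace the space of maps by the complement of a normal crossings divisor in an open subset of a Bott--Samelson variety, and compare the weight spectral sequences for $G$ and $G'$ by restricting to torus fixed points.

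\subsection{Related work}
The case $G=SL_2$ of Theorem~\ref{thm:dual} is due to Segal and Selby \cite{SS}; see also Farb--Wolfson \cite{FW}. The tower in Section~\ref{sec:tower} is that of \cite{BEMSV}, and we treat its fibers by Vassiliev's method \cite{Vas}. This yields the ring predicted in \cite[Conjecture~1.2]{BEMSV}, which for us is a preliminary step. The function $R_\beta$ is the boundary equation of zastava spaces studied in \cite{BDF}.

The passage from $G$ to $G'$ is familiar from the twisted Satake equivalence \cite{FL} and from the metaplectic Gindikin--Karpelevich formula \cite{McN}, which is the point-counting shadow of Theorem~\ref{thm:dual}. The idea that only integral reflections contribute to twisted sheaves on flag varieties is that of the endoscopy theorem of Lusztig--Yun \cite{LY}; see \cite{Fie} for an algebraic precursor and \cite{DLYZ} for loop groups. Theorem~\ref{thm:dual} should also be deducible from the affine form of that theorem together with Lemma~\ref{lem:model}. We give a direct proof that uses none of these equivalences.

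\section{Proof of the main result}\label{sec:main}

In this section we take Theorem~\ref{thm:dual} for granted.

\subsection{Partial flags and a tower of Gysin sequences}\label{sec:tower}

Let $\beta$ be strictly monotonic, and put $d_{n+1}=0$. Let $M_k$ be the smooth variety of based partial flags
\[
\OO_{\PP^1}^{n+1}=E_{n+1}\onto E_n\onto\dotsb\onto E_k,\qquad \deg E_i=d_i.
\]
Thus $M_{n+1}$ is a point and $M_1=\Omega^2_\beta(\Fl)$. The diagonal torus $T\subset SL_{n+1}$ acts on the whole tower. In this subsection cohomology has rational coefficients.

\begin{lemma}\label{lem:gysin}
There is a class $e_k\in H^{2k}_T(M_{k+1})$ and a long exact sequence of $H_T^*(M_{k+1})$-modules
\[
\dotsb\to H_T^{i-2k}(M_{k+1})\xrightarrow{\,e_k\,}H_T^i(M_{k+1})\to H_T^i(M_k)\to\dotsb.
\]
The same holds nonequivariantly.
\end{lemma}

\begin{proof}
Fix a point of $M_{k+1}$. The bundle $E=E_{k+1}(d_k-d_{k+1})$ has rank $k+1$, and its summands have positive degree, so $H^1(E(-2))=0$. The fiber of $M_k$ over this point consists of the nowhere vanishing sections of $E$ with a prescribed nonzero value at $\infty$ \cite[Lemma~2.2]{BEMSV}. All sections with this value form an affine space bundle $\varphi\colon\Sigma\to M_{k+1}$, and $j\colon M_k\to\Sigma$ is an open embedding.

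The variety $Z=\{(s,z)\in\Sigma\times\AA^1:s(z)=0\}$ is an affine space bundle over $M_{k+1}\times\AA^1$, of dimension $\dim\Sigma-k$. The projection $p\colon Z\to\Sigma$ is finite, with image $\Sigma\setminus M_k$. The complex
\[
0\to j_!\QQ\to\QQ_\Sigma\to p_*\QQ\to\textstyle\bigwedge^2p_*\QQ\to\dotsb
\]
is exact: at a section with zeros, its stalk is the augmented cochain complex of the simplex on the zero set.

The sheaf $\bigwedge^mp_*\QQ$ is the direct image with proper supports of the sign local system on the space of sections with a chosen set of $m$ distinct zeros. Over a point of $M_{k+1}$, division by the monic polynomial with these zeros identifies this space with the product of the configuration space of $m$ points in $\CC$ and the space of sections of $E(-m)$ with prescribed value at $\infty$. The second factor is an affine space or is empty. The compactly supported cohomology of the first, with sign coefficients, is the sign-isotypic part of $H_c^*(\CC^m)$. It vanishes for $m\geq2$.

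Hence there is a distinguished triangle
\[
R(\varphi j)_!\QQ\to R\varphi_!\QQ\to R(\varphi p)_!\QQ.
\]
The three total spaces are smooth, and $\Sigma$ and $Z$ are homotopy equivalent to $M_{k+1}$. Verdier duality now gives the stated sequence. The construction is $T$-equivariant.
\end{proof}

\begin{proposition}\label{prop:untwisted}
The ring $H^*(M_1)$ is an exterior algebra on classes $\xi_1,\dots,\xi_n$ with $\deg\xi_k=2k-1$. The ring $H_T^*(M_1)$ is a quotient of $H_T^*(\mathrm{pt})$, of dimension $n!$.
\end{proposition}

\begin{proof}
We use descending induction on $k$. If $H^*(M_{k+1})$ is exterior on $\xi_{k+1},\dots,\xi_n$, then it vanishes in degree $2k$. By Lemma~\ref{lem:gysin}, $H^*(M_k)$ is free over it on $1$ and a class $\xi_k$ of degree $2k-1$. This proves the first claim.

For the second, we show that stabilizers in $T$ of points of $M_k$ have dimension at most $k-1$. If a subtorus fixes a point, then all the $E_i$ split according to its weights on $\CC^{n+1}$. The kernels of $E_{i+1}\to E_i$ are line bundles of negative degree. A weight space that did not contribute to $E_k$ would therefore be a trivial bundle of negative degree. So there are at most $k$ weights, and the subtorus has dimension at most $k-1$.

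By the localization theorem, $H_T^*(M_k)$ has Krull dimension at most $k-1$ over $H_T^*(\mathrm{pt})$, which is a polynomial ring in $n$ variables. Suppose that $H_T^*(M_{k+1})=H_T^*(\mathrm{pt})/(e_n,\dots,e_{k+1})$. Then $H_T^*(\mathrm{pt})/(e_n,\dots,e_k)$ embeds in $H_T^*(M_k)$, so $e_n,\dots,e_k$ is a regular sequence. By Lemma~\ref{lem:gysin} the embedding is an isomorphism. For $k=1$ we obtain a complete intersection of polynomial degrees $1,\dots,n$, which has dimension $n!$.
\end{proof}

\subsection{The fundamental group}

Now let $G$, $M$ and $g$ be as in Corollary~\ref{cor:all}. The adjoint torus acts on $M$, and its $i$th fundamental coweight scales $R_\beta$ with weight $b_i$, up to a sign independent of $i$ (see Section~\ref{sec:Gr}). So some cocharacter scales $R_\beta$ with weight $g$. Its action gives a cyclic cover
\begin{equation}\label{eq:cover}
\CC^*\times R_\beta^{-1}(1)\to M
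\end{equation}
of degree $g$, pulled back from $z\mapsto z^g$. In particular $R_\beta$ is a fiber bundle.

\begin{lemma}\label{lem:pi1}
The map $R_\beta\colon M\to\CC^*$ induces an isomorphism of fundamental groups.
\end{lemma}

\begin{proof}
Let $N_-$ be the unipotent radical of the opposite Borel subgroup. Pulling back the Schubert divisors complementary to the open $N_-$-orbit assigns to $f\in M$ monic polynomials $P_i$ of degree $b_i$. We call their roots the poles of $f$ of color $i$. This defines a map $M\to\AA^{|\beta|}$. Where all poles are distinct it is a bundle with fiber $(\CC^*)^{|\beta|}$, one factor for each pole. More generally it factorizes as a product over disjoint sets of poles \cite{FKMM,FM}.

This map has a section. Given the $P_i$, let $h\in G(\CC[t])$ be the product, in a fixed order, of the images of
$\left(\begin{smallmatrix}P_i&-1\\1&0\end{smallmatrix}\right)$
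in the simple root subgroups $SL_2$. In the $i$th fundamental representation, the highest matrix coefficient of $h$ is $P_i$. Thus $hB=uB$ with $u\in N_-(\CC(t))$. Removing polynomial parts, we write $u=u_1u_2$ with $u_1\in N_-(\CC[t])$ and $u_2(\infty)=1$. Then $u_1^{-1}hB$ is a based map with the prescribed poles, and it depends algebraically on them.

The locus with distinct poles is Zariski open, so its fundamental group surjects onto $\pi_1(M)$. Loops in the section are trivial in $M$, because $\AA^{|\beta|}$ is contractible. Hence $\pi_1(M)$ is abelian and generated by one loop for each pole. Poles of the same color can be exchanged, so their loops generate the same subgroup.

For two adjacent colors, factorization reduces us to maps of degree $(1,1)$ to $SL_3/B$. Such a map is a point $(t-w_1,a,b)$ on a line $(-b,c,t-w_2)$, with $ac+b(w_1-w_2)=0$ and $b\neq0$. This space is $\CC^*\times\CC^3$, and the loops in $a$ and in $c$ each generate its fundamental group. As the Dynkin diagram is connected, $\pi_1(M)$ is cyclic.

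By \eqref{eq:cover}, its image in $\pi_1(\CC^*)$ is nonzero. If the image were a proper subgroup, then $\calL_q$ would be trivial for some root of unity $q\neq1$. But Theorem~\ref{thm:dual} gives $H^0(M,\calL_q)=0$.
\end{proof}

So $\tM$ is homotopy equivalent to $R_\beta^{-1}(1)$, and \eqref{eq:cover} gives an isomorphism of rings
\begin{equation}\label{eq:eigen}
H^*(\CC^*,\CC)\otimes H^*(\tM,\CC)\cong\bigoplus_{q^g=1}H^*(M,\calL_q).
\end{equation}
The summands are the eigenspaces of a generator of $\pi_1(M)$.

\subsection{Finishing the proof of the Main Theorem}

Let $\beta$ be strictly monotonic, let $M=\Omega^2_\beta(\Fl)$, and let $q$ have order $\ell$ dividing $g$. The class $\beta/\ell$ is also strictly monotonic. By Theorem~\ref{thm:dual} and Proposition~\ref{prop:untwisted}, $H_T^*(M,\calL_q)$ is a cyclic $H_T^*(\mathrm{pt})$-module of dimension $n!$, generated by a class $\theta_q$ of degree $D-D/\ell$. Cup product
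\[
\theta_q\colon H_T^*(M,\CC)\to H_T^*(M,\calL_q)
\]
is therefore surjective. Both sides have dimension $n!$, so it is an isomorphism.

Up to homotopy, $M$ is a principal $T$-bundle over its Borel construction. The Gysin sequences of this bundle and the five lemma show that $H^*(M,\calL_q)$ is free of rank one over $H^*(M,\CC)$, generated by the image of $\theta_q$.

The class $\xi_1$ is a multiple of the class pulled back from $\CC^*$. Dividing \eqref{eq:eigen} by it, we find that $H^*(\tM,\CC)$ is free over the exterior algebra on $\xi_2,\dots,\xi_n$, with one generator for each $g$th root of unity. The same is then true with rational coefficients. Since $e^{2\pi ia/g}$ has order $g/\gcd(a,g)$, we may take as generators $1$ and rational classes $v_1,\dots,v_{g-1}$ with
\[
\deg v_a=D-D\gcd(a,g)/g\geq D/2.
\]

Strict monotonicity of $\beta/g$ gives $D/g\geq n(n+1)$. So the top cohomological degree of $\tM$, which is $D-D/g+n^2-1$, is less than $D$. Take a minimal Sullivan model of $\tM$, and divide it by the ideal spanned by all elements of degree at least $D$ and a complement to the cocycles in degree $D-1$. This ideal is acyclic, so the quotient $A$ is a model of $\tM$ with $A^{\geq D}=0$.

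Choose cocycles in $A$ representing the $\xi_k$ and the $v_a$. All products $v_av_b$ vanish in $A$ for degree reasons. We obtain a map of commutative differential graded algebras
\[
H^*\Bigl(SU(n)\times\bigvee_{a=1}^{g-1}S^{\deg v_a},\QQ\Bigr)\longrightarrow A,
\]
and the freeness just proved says that it is a quasi-isomorphism. Products and wedges of spheres are formal, so Theorem~\ref{thm:main} follows. \qed

\subsection{Arbitrary degrees}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Part (i) follows from \eqref{eq:cover} and Lemma~\ref{lem:pi1}. By Theorem~\ref{thm:dual} and \eqref{eq:eigen}, an eigenvalue of order $\ell\mid g$ first occurs in $H^*(\tM,\CC)$ in degree $2|\beta|(1-1/\ell)$. This proves (ii), and shows that all eigenspaces with $q\neq1$ lie in degrees at least $|\beta|$.

The variety $M$ is affine, being a Coulomb branch \cite{BFN}. So $R_\beta^{-1}(1)$ is affine of dimension $2|\beta|-1$, and the product of any two eigenspaces with eigenvalues different from $1$ is zero. Suppose $g\geq3$ and $\tM$ is rationally elliptic. Then its cohomology satisfies Poincar\'e duality \cite{FHT}, and $\pi_1(M)$ acts on the top class by a sign. For $q$ of order $g$, the nonzero $q$-eigenspace would pair perfectly with the $\pm q^{-1}$-eigenspace. This is impossible because $\pm q^{-1}\neq1$. The dichotomy theorem \cite{FHT} gives (iii).

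For (iv), suppose first that $g>1$. Then $|\beta|\geq2n$, so $\pi_1(M)$ acts trivially on $H^*(\tM,\QQ)$ in degrees below $2n$, but not in all degrees. Since $H^*(SU(n),\QQ)$ is generated in degrees below $2n$, the space $\tM$ is not rationally $SU(n)$. If $g=1$, use (i) and the fact that a simply connected space with free cohomology ring is determined rationally by that ring.
\end{proof}

\subsection{Examples}

\begin{example}
For $n=1$ and $d_1=2$, Theorem~\ref{thm:main} gives $S^2$, in agreement with \cite[Example~2.10]{BEMSV}. For $n=2$, the classes $(d_1,d_2)=(4,2)$ and $(6,3)$ give $S^3\times S^6$ and $S^3\times(S^{12}\vee S^{12})$. The classes $(d+1,d)$ give $S^3$ for every $d\geq1$.
\end{example}

\begin{example}
Let $G=Sp_{2n}$ with long simple root $\alpha_n$, and let $q=-1$. Then $G'=\operatorname{Spin}_{2n+1}$. The twisted cohomology vanishes when $b_n$ is odd. When $b_n$ is even, Theorem~\ref{thm:dual} reads
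\[
H^i\bigl(\Omega^2_{(b_1,\dots,b_n)}(Sp_{2n}/B),\calL_{-1}\bigr)\cong H^{i-b_n}\bigl(\Omega^2_{(b_1,\dots,b_{n-1},b_n/2)}(\operatorname{Spin}_{2n+1}/B'),\CC\bigr).
\]
\end{example}

\section{Twisted cohomology}\label{sec:twisted}

It remains to prove Theorem~\ref{thm:dual}. Now $G$ is arbitrary, and coefficients are complex. We refer to \cite{Kumar} for the standard facts on affine flag varieties and Bott--Samelson varieties used below.

\subsection{The affine Grassmannian}\label{sec:Gr}

Let $\Gr=G((t))/G[[t]]$. The product $\tT$ of $T$ with loop rotation acts on $\Gr$, with fixed points $t^\nu$ for $\nu\in\Lambda$. Let $\sigma_\nu$ be the extremal weight section of the ample generator $\OO(1)$ that does not vanish at $t^\nu$, and put $U_\nu=\{\sigma_\nu\neq0\}$.

Write $N$ for the unipotent radical of $B$, and $G^<$ and $N^<$ for the kernels of evaluation at $\infty$ on $G[t^{-1}]$ and $N[t^{-1}]$. Then $U_0$ is a free $G^<$-orbit and $U_\nu=t^\nu U_0$. The orbit $N((t))t^\nu$ is contained in $U_\nu$. For dominant $\mu$, the Iwahori orbit $X_\mu=N[[t]]t^\mu$ is an affine space of dimension $2|\mu|$.

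For $h\in G^<$, the formula $t\mapsto h(t)^{-1}B$ defines a based map $\PP^1\to G/B$. It has degree $\beta$ exactly when $ht^0\in N((t))t^\beta$. Every $B$-bundle on $\PP^1\setminus\{0\}$ is trivial, so every based map arises in this way, and $h$ is unique up to left multiplication by $N^<$. Thus
\[
\Omega^2_\beta(G/B)=N^<\backslash\bigl(N((t))t^\beta\cap U_0\bigr).
\]
The invertible function $\sigma_\beta/\sigma_0$ is constant on $N^<$-orbits, which are unions of affine spaces. It descends to the function $R_\beta$, defined up to a scalar. Up to sign, its $T$-weight is pairing with $\beta$ under the bilinear form of $Q$.

\begin{lemma}\label{lem:model}
Let $\lambda$ and $\mu=\lambda+\beta$ be dominant. There is a $T$-equivariant affine space bundle
\[
X_\mu\cap U_\lambda\to\Omega^2_\beta(G/B)
\]
under which $R_\beta$ pulls back to a scalar multiple of $\sigma_\mu/\sigma_\lambda$.
\end{lemma}

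\begin{proof}
Put $P=t^{-\lambda}N[[t]]t^\lambda$ and $P^-=t^{-\lambda}N^<t^\lambda$. Multiplication $P^-\times P\to N((t))$ is bijective. Since $\lambda$ is dominant, $P^-\subseteq N^<$, so $N^<=P^-\times(P\cap N^<)$. Since $\mu$ is dominant, the stabilizer of $t^\beta$ in $N((t))$ lies in $P$, so $N((t))t^\beta=P^-\times Pt^\beta$.

It follows that each $N^<$-orbit in $N((t))t^\beta\cap U_0$ meets $Pt^\beta$ in a single free orbit of the finite-dimensional unipotent group $P\cap N^<$. The resulting morphism of smooth varieties $Pt^\beta\cap U_0\to\Omega^2_\beta(G/B)$ is therefore a principal bundle for this group. Now translate by $t^\lambda$.
\end{proof}

From now on we fix $q$, and a dominant $\mu\in\Lambda'$ such that $\lambda=\mu-\beta$ is dominant.

\subsection{Galleries}

The \emph{walls} in $\Lambda\otimes\mathbb R$ are the hyperplanes $\{\alpha=k\}$, for roots $\alpha$ and integers $k$. They cut out alcoves, which index the $\tT$-fixed points of the affine flag variety. We identify rational characters of $\tT$ with affine functions, in such a way that the real tangent weights at an alcove are the affine roots positive on it. The base alcove $C_0$ is the antidominant alcove with vertex $0$. Put $S=H^*_{\tT}(\mathrm{pt})$.

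Choose a minimal gallery of alcoves from $C_0$ to the vertex $\mu$. It has length $m=2|\mu|$. Let $\pi\colon Z\to\Gr$ be the associated Bott--Samelson variety. It has the following properties.
\begin{itemize}
\item $Z$ is an iterated $\PP^1$-bundle, and the standard sections of these bundles define divisors $\partial_1,\dots,\partial_m$ with normal crossings. Their complement maps isomorphically onto $X_\mu$.
\item The fixed points are the galleries $\gamma=(C_0,C_1,\dots,C_m)$ of the same type as the minimal one. At step $i$, such a gallery either crosses a wall or \emph{folds} at it, meaning that $C_i=C_{i-1}$. The image $\pi(\gamma)$ is the fixed point given by its final vertex.
\item Let $a_i(\gamma)$ be the affine root that vanishes on the $i$th wall of $\gamma$ and is positive on $C_i$. Then $\gamma$ is the origin of an invariant chart $\AA^m$ with weights $a_1(\gamma),\dots,a_m(\gamma)$. The divisor $\partial_i$ meets this chart exactly when $\gamma$ folds at step $i$, and it is then the $i$th coordinate hyperplane.
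\item If the $i$th wall of the minimal gallery is $\{\alpha=k\}$, then $\pi^*\sigma_\mu$ vanishes along $\partial_i$ to order $n_i=Q(\alpha^\vee)\,|\alpha(\mu)-k|$. This is the Chevalley formula.
\end{itemize}

Call the wall $\{\alpha=k\}$ \emph{integral} if $\ell_\alpha\mid k$. The integral walls are the walls of $G'$. They are permuted by the reflections in them, which generate the affine Weyl group $W\ltimes\Lambda'$ of $G'$. Every wall through a point of $\Lambda'$ is integral.

Let $J$ be the set of steps at which the minimal gallery crosses an integral wall. As $\mu\in\Lambda'$, we have
\begin{equation}\label{eq:J}
q^{n_i}=1\quad\Longleftrightarrow\quad i\in J.
\end{equation}
Call a gallery \emph{admissible} if it folds only at steps in $J$.

Replace each alcove of the minimal gallery by the alcove of $G'$ containing it, and omit the steps outside $J$. The result is a minimal gallery for $G'$ from its base alcove to $\mu$. Let $Z'$ be its Bott--Samelson variety, with divisors $\partial'_i$ indexed by $i\in J$.

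Finally, fix a generic rational point $\xi$ very close to $\lambda$. It defines a cocharacter of $\tT$, up to scale, that contracts $U_\lambda$ to $t^\lambda$. We call a weight $a$ \emph{negative} if $a(\xi)<0$.

\begin{lemma}\label{lem:gal}
Let $\gamma$ be an admissible gallery.
\begin{enumerate}[label=(\alph*)]
\item The $i$th wall of $\gamma$ is integral if and only if $i\in J$.
\item Admissible galleries are in bijection with the fixed points of $Z'$, preserving folds and final vertices. The $i$th weight on $Z'$ is $a_i(\gamma)/\ell_i$, where $\ell_i>0$ is independent of $\gamma$. In particular the final vertex of $\gamma$ lies in $\Lambda'$.
\item If $\gamma$ ends at $\lambda$, then $a_i(\gamma)$ is negative for exactly $r=|\beta|-|\beta|'$ indices $i\notin J$.
\item Let $a$ be an affine root with wall $H$. Let $\delta\neq\gamma$ be a gallery in the same connected component as $\gamma$ of the fixed locus of the subtorus $(\ker a)^\circ$. Then $\delta$ is admissible if and only if $H$ is integral.
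\end{enumerate}
\end{lemma}

\begin{proof}
We obtain $\gamma$ from the minimal gallery by successively reflecting the tail, from step $i$ onwards, in the $i$th wall, for $i$ in some subset of $J$. By induction these reflections lie in $W\ltimes\Lambda'$, which proves (a). The galleries for $G'$ have the same description, and reflections preserve the numbers $\ell_\alpha$. This proves (b).

For (c), let $h(C)$ be the number of nonintegral walls separating $C$ from $\xi$. Steps in $J$ do not change $h$. A step $i\notin J$ raises $h$ by one if $a_i(\gamma)$ is negative, and lowers it by one otherwise. There are $2|\mu|-2|\mu|'$ such steps. We have $h(C_0)=2|\lambda|-2|\lambda|'$, and $h(C_m)=0$ because all walls through $\lambda\in\Lambda'$ are integral. So the number of raising steps is $(|\mu|-|\mu|')-(|\lambda|-|\lambda|')=r$.

For (d), the components of the fixed locus of $(\ker a)^\circ$ in the affine flag variety are the curves joining an alcove to its reflection in $H$. So the $i$th alcove of $\delta$ is $C_i$ or its reflection. If $\delta$ folds at a step $i\notin J$, then $C_i$ must be the reflection of $C_{i-1}$ in $H$, and $H$ is nonintegral by (a). Conversely, at the first step $i$ where $\delta$ and $\gamma$ differ, the wall is $H$ and exactly one of the two galleries folds. If $H$ is nonintegral, then $i\notin J$, so the one that folds is $\delta$.
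\end{proof}

\subsection{Cells}

Put $Y=\pi^{-1}(U_\lambda)$ and $Y^\circ=Y\setminus\bigcup_i\partial_i=X_\mu\cap U_\lambda$. By Lemma~\ref{lem:model}, we must compute $H^*(Y^\circ,\calL_q)$. The regular function $\sigma_\mu/\sigma_\lambda$ on $Y$ has divisor $\sum n_i\partial_i$. So by \eqref{eq:J}, the local system $\calL_q$ extends across $\partial_i$ exactly when $i\in J$. Let $\calE$ be the sheaf on $Y$ obtained by extending it across these divisors, and by zero across the others.

For $K\subseteq J$, put $Y_K=Y\cap\bigcap_{i\in K}\partial_i$. When $\beta\in\Lambda'$, define $Y'_K\subseteq Y'\subseteq Z'$ in the same way for $G'$. We fix a basis of the stalk of $\calE$ at each admissible gallery in $Y$.

\begin{lemma}\label{lem:cells}
Let $V$ be one of the $Y_K$, or a component of the fixed locus of a subtorus in $Y$.
\begin{enumerate}[label=(\alph*)]
\item The $S$-module $H^*_{\tT}(V,\calE)$ is free, with a basis indexed by the admissible galleries $\gamma\in V$. The basis element for $\gamma$ restricts at $\gamma$ to the product of the negative weights of $T_\gamma V$.
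\item Restriction to the admissible galleries in $V$ is injective.
\item Each $H^i_{\tT}(V,\calE)$ is pure of weight $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cocharacter given by $\xi$ decomposes the smooth variety $V$ into Bia\l ynicki-Birula cells, one for each gallery in $V$. As $Z$ is projective, the cells can be ordered so that the initial unions are open. In the chart at $\gamma$, both $V$ and the cell of $\gamma$ are given by the vanishing of some of the coordinates.

Suppose that $\gamma$ is admissible. Its cell misses the closed invariant sets $\partial_i$ with $i\notin J$. So $\calE$ is a trivial local system near the cell, and the cohomology with supports in the cell is free on a Thom class.

Suppose that $\gamma$ folds at some $i\notin J$. Near the cell, $\sigma_\mu/\sigma_\lambda$ is a monomial in the coordinates times a unit, and the unit has an $\ell$th root because the cell is contractible. So there $\calE$ is an external product. Its $i$th factor is the extension by zero of a nontrivial rank one local system on $\CC^*$. The stalk of this factor at $0$, its cohomology on $\CC$, and its cohomology with supports at $0$ all vanish. Hence the cohomology with supports in the cell vanishes.

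All contributions lie in even degrees, so the long exact sequences of the filtration split. The Thom classes are pure, and their restrictions to the fixed points form a triangular matrix with the stated diagonal entries. This proves all three claims.
\end{proof}

The lemma also applies to $Y'_K$ with constant coefficients. Write
\[
A_K=H^*_{\tT}(Y'_K,\CC),\qquad H_K=H^*_{\tT}(Y_K,\calE).
\]
By parts (b) and (c) of Lemma~\ref{lem:gal}, $H_K$ has the same Hilbert series as $A_K$, shifted by $2r$. The next proposition will turn this numerical coincidence into an isomorphism.

\begin{proposition}\label{prop:theta}
Suppose $\beta\in\Lambda'$. There is a class $\theta\in H^{2r}_{\tT}(Y,\calE)$ whose restriction to every admissible gallery in $Y$ is nonzero.
\end{proposition}

\begin{proof}
For an admissible $\gamma\in Y$, let $\Pi_\gamma\in S$ be the product of the negative weights $a_i(\gamma)$ with $i\notin J$. It has cohomological degree $2r$, by Lemma~\ref{lem:gal}(c).

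We first claim that the restriction to $\gamma$ of any class in $H^*_{\tT}(Y,\calE)$ is divisible by $\Pi_\gamma$. Let $a$ be a nonintegral affine root, and let $V$ be the component through $\gamma$ of the fixed locus of $(\ker a)^\circ$ in $Y$. By Lemma~\ref{lem:gal}(d), $\gamma$ is the only admissible gallery in $V$. Restriction to $\gamma$ factors through $V$. By Lemma~\ref{lem:cells}(a), its image is divisible by the product of the negative weights $a_i(\gamma)$ that are proportional to $a$. Different walls give coprime linear forms, so the claim follows.

The variety $Y'$ is nonempty and irreducible, so it has exactly one open cell. Hence there is exactly one admissible $\gamma_0\in Y$ for which no weight $a_i(\gamma_0)$ with $i\in J$ is negative. Let $\theta$ be the basis element for $\gamma_0$. It has degree $2r$, and $\theta|_{\gamma_0}=\Pi_{\gamma_0}$. By the claim, $\theta|_\gamma=c_\gamma\Pi_\gamma$ with $c_\gamma\in\CC$ for every admissible $\gamma\in Y$.

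We show that $c_\gamma\neq0$ by induction on the order of the cells. If $\gamma\neq\gamma_0$, choose $i\in J$ with $a=a_i(\gamma)$ negative. Let $L$ be the closure of the $i$th coordinate axis in the chart at $\gamma$. No weight of $U_\lambda$ is negative, so $\pi$ contracts $L$, and $L\subseteq Y$. The other fixed point $\delta$ of $L$ precedes $\gamma$, because its cell contains the general point of $L$. It is admissible by Lemma~\ref{lem:gal}(d), so $c_\delta\neq0$.

An invariant closed set that meets $L$ contains $\gamma$ or $\delta$. So $L$ misses the divisors $\partial_j$ with $j\notin J$, and $\calE$ is trivial on the normalization $\PP^1$ of $L$. Consequently $\theta|_\gamma$ is congruent modulo $a$ to a nonzero multiple of $\theta|_\delta=c_\delta\Pi_\delta$. The latter is a product of nonintegral roots, so it is not divisible by the integral root $a$. Hence $c_\gamma\neq0$.
\end{proof}

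\subsection{Finishing the proof of Theorem~\ref{thm:dual}}

Let $j\colon Y^\circ\to Y$ be the inclusion. The local computation at a normal crossings divisor gives
\[
R^pj_*\calL_q=\bigoplus_{K\subseteq J,\ |K|=p}\calE|_{Y_K}(-p).
\]
The Leray spectral sequence therefore has
\begin{equation}\label{eq:ss}
E_2^{a,p}=\bigoplus_{|K|=p}H^a(Y_K,\calE)(-p)\ \Longrightarrow\ H^{a+p}(Y^\circ,\calL_q),
\end{equation}
and $d_2$ is the alternating sum of the Gysin maps. The same holds equivariantly for any subtorus of $\tT$. By freeness, the groups for a subtorus, including the trivial one, are obtained from the $H_K$ by base change.

If $\beta\notin\Lambda'$, then $\lambda\notin\Lambda'$. By Lemma~\ref{lem:gal}(b) no admissible gallery lies in $Y$, so every term of \eqref{eq:ss} vanishes. This proves the first assertion.

Suppose $\beta\in\Lambda'$. For $i\in J$, let $x_i$ and $x'_i$ be the equivariant classes of $\partial_i$ and $\partial'_i$. At an admissible gallery $\gamma$, the class $x_i$ restricts to $a_i(\gamma)$ if $\gamma$ folds at step $i$, and to $0$ otherwise. By Lemma~\ref{lem:gal}(b), the class $\ell_ix'_i$ has the same restrictions.

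The $x'_i$ generate $A_K$ as an $S$-algebra. Indeed, they generate the cohomology of the iterated $\PP^1$-bundle $\bigcap_{i\in K}\partial'_i$, in which $Y'_K$ is an open union of cells. Consider the rule
\[
A_K\to H_K,\qquad F\bigl((\ell_ix'_i)_{i\in J}\bigr)\longmapsto F\bigl((x_i)_{i\in J}\bigr)\cdot\theta|_{Y_K},
\]
where $F$ is a polynomial with coefficients in $S$. On fixed points it is multiplication by the nonzero elements $\theta|_\gamma$. So it is well defined and injective, by Lemma~\ref{lem:cells}(b) and Proposition~\ref{prop:theta}. It raises degrees by $2r$, and comparing Hilbert series shows that it is an isomorphism.

By the projection formula, the Gysin map for $Y_{K\cup\{i\}}\subseteq Y_K$ sends the restriction of a class to its product with $x_i$, and likewise for $Y'$ with $x'_i$. After rescaling the $K$th isomorphism by $\prod_{i\in K}\ell_i^{-1}$, our isomorphisms therefore commute with $d_2$. They identify the complex $(E_2,d_2)$ in \eqref{eq:ss} with the corresponding untwisted complex for $G'$, shifted by $2r$.

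The local system $\calL_q$ has finite order, so \eqref{eq:ss} is a spectral sequence of complex mixed Hodge structures. By Lemma~\ref{lem:cells}(c), $E_2^{a,p}$ is pure of weight $a+2p$. Hence all differentials after $d_2$ vanish, and $E_3$ is the associated graded of the weight filtration. The same is true for $G'$. Deligne's splitting of the weight filtration \cite{Del} is compatible with cup products, so in each case $E_3$ is isomorphic to the abutment as a module over the equivariant cohomology of a point. Applying Lemma~\ref{lem:model} to $G$ and to $G'$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BHMM} C.~P. Boyer, J.~C. Hurtubise, B.~M. Mann and R.~J. Milgram, \emph{The topology of the space of rational maps into generalized flag manifolds}, Acta Math. 173 (1994).

\bibitem{BDF} A.~Braverman, G.~Dobrovolska and M.~Finkelberg, \emph{Gaiotto--Witten superpotential and Whittaker D-modules on monopoles}, Adv. Math. 300 (2016).

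\bibitem{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019).

\bibitem{BEMSV} J.~Bryan, B.~Elek, F.~Manners, G.~Salafatinos and R.~Vakil, \emph{The motivic class of the space of genus $0$ maps to the flag variety}, arXiv:2601.07222.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem{DLYZ} G.~Dhillon, Y.~W. Li, Z.~Yun and X.~Zhu, \emph{Endoscopy for affine Hecke categories}, preprint (2025).

\bibitem{FW} B.~Farb and J.~Wolfson, \emph{Topology and arithmetic of resultants, II: the resultant $=1$ hypersurface}, Algebr. Geom. 4 (2017).

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Springer, 2001.

\bibitem{Fie} P.~Fiebig, \emph{The combinatorics of category $\mathcal O$ over symmetrizable Kac--Moody algebras}, Transform. Groups 11 (2006).

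\bibitem{FKMM} M.~Finkelberg, A.~Kuznetsov, N.~Markarian and I.~Mirkovi\'c, \emph{A note on a symplectic structure on the space of $G$-monopoles}, Comm. Math. Phys. 201 (1999).

\bibitem{FL} M.~Finkelberg and S.~Lysenko, \emph{Twisted geometric Satake equivalence}, J. Inst. Math. Jussieu 9 (2010).

\bibitem{FM} M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags I}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).

\bibitem{Kumar} S.~Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Birkh\"auser, 2002.

\bibitem{LY} G.~Lusztig and Z.~Yun, \emph{Endoscopy for Hecke categories, character sheaves and representations}, Forum Math. Pi 8 (2020).

\bibitem{McN} P.~J. McNamara, \emph{Metaplectic Whittaker functions and crystal bases}, Duke Math. J. 156 (2011).

\bibitem{Segal} G.~Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979).

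\bibitem{SS} G.~Segal and A.~Selby, \emph{The cohomology of the space of magnetic monopoles}, Comm. Math. Phys. 177 (1996).

\bibitem{Vas} V.~A. Vassiliev, \emph{Complements of Discriminants of Smooth Maps: Topology and Applications}, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
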